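\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\TB}{\textsc{Telephone Broadcast}}
\newcommand{\ETH}{\textsf{ETH}}
\newcommand{\SH}{\textsf{SH}}
\newcommand{\NP}{\textsf{NP}}

\title{A Counting Proof of the Double Exponential Lower Bound\\ for \TB}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \TB\ problem, one vertex of a connected $n$-vertex graph holds a message,
each informed vertex may call one neighbor per round, and the question is whether
$t$ rounds suffice to inform everyone. The problem can be solved in time
$2^{\calO(2^t)}\cdot n^{\calO(1)}$. We give a short, self-contained proof of the
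following theorem of Tale [arXiv 2024].
\begin{itemize}
\item An algorithm with running time $2^{2^{o(t)}}\cdot n^{\calO(1)}$ for \TB\
would contradict the \ETH.
\end{itemize}
We reduce directly from \textsc{CNF-SAT}. The graph is an incidence graph of
clauses and literals, with a clique on the literals and pendant paths of length at
most two. To recover a satisfying assignment from a protocol, we count the
informed vertices once, just before the last round. The reduction has linear size,
so it also gives a bound that is unaffected by the recently announced refutations
of the \ETH.
\begin{itemize}
\item For any $\varepsilon>0$, running time
$2^{2^{(1-\varepsilon)t}}\cdot n^{\calO(1)}$ would contradict the Satisfiability
Hypothesis of Stearns and Hunt.
\end{itemize}
\end{abstract}

\section{Introduction}

Broadcasting is the task of spreading a message from one vertex of a network to
all the others. In the telephone model~\cite{HHL88}, time passes in rounds, and an
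informed vertex can call at most one neighbor in a round. We write $b(G,s)$ for
the least number of rounds needed to inform a graph $G$ from a source $s$. Slater,
Cockayne, and Hedetniemi~\cite{SCH81} showed that computing $b(G,s)$ is \NP-hard
in general and takes polynomial time on trees. It stays hard on chordal
graphs~\cite{JM95}, on graphs of treewidth two~\cite{Tale24}, and on graphs of
bounded treedepth~\cite{Egami25}. For recent parameterized algorithms,
see~\cite{BFV26}. The decision problem is as follows.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\TB\\
\textbf{Input:} A connected $n$-vertex graph $G$, a vertex $s$ of $G$, and an
integer $t\ge 1$.\\
\textbf{Question:} Is $b(G,s)\le t$?
\end{minipage}}
\medskip

Fomin, Fraigniaud, and Golovach~\cite{FFG23} solved the problem in time
$3^n\cdot n^{\calO(1)}$. Every \textsc{Yes}-instance has $n\le 2^t$, so this gives
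time $3^{2^t}\cdot n^{\calO(1)}$, and they asked whether the dependence on $t$ can
be improved. The main theorem of Tale~\cite[Theorem~1]{Tale24} is the second
sentence of the following statement.

\begin{theorem}\label{thm:eth}
If \TB\ can be solved in time $2^{2^{o(t)}}\cdot n^{\calO(1)}$, then
\textsc{$3$-SAT} on $N$ variables can be solved in time $2^{N^{o(1)}}$.
In particular, there is no such algorithm unless the \ETH\ fails.
\end{theorem}

We know of two earlier routes to this theorem. Tale's proof distributes the
variables over the levels of a binary tree, attaches paths whose lengths depend on
the level, and determines by induction when the tree vertices are informed. The
second route, described in the addendum of~\cite{Tale24} and credited there to
Golovach, is to quote the \NP-completeness of finding a binomial spanning tree,
due to Papadimitriou and Yannakakis~\cite{PY82}. This is the case $n=2^t$ of \TB,
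so the work then lies in the quoted theorem. Xu and Li~\cite[Appendix~A]{XL24}
give an independent hardness proof for $t=\lceil\log_2 n\rceil$, by a reduction
from \textsc{$3$-Dimensional Matching}.

Our proof needs no intermediate \NP-hard problem, no sparsification lemma, no tree
gadget, and no induction over the protocol. It consists of the following
reduction, which we prove from the definitions.

\begin{theorem}\label{thm:red}
Given a CNF formula $\phi$ with $L\ge1$ literal occurrences and no empty clause,
one can construct in polynomial time an instance $(G,s,t)$ of \TB\ with
$|V(G)|\le 2^t\le 16L$, such that $\phi$ is satisfiable if and only if
$b(G,s)\le t$.
\end{theorem}

Several ingredients are borrowed. Tying copies of a variable together by a cycle
of implications is Tovey's transformation~\cite{Tovey84}. Tale also uses it, and
it is close to the truth-setting component in the textbook reduction to
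\textsc{$3$-Dimensional Matching}~\cite{GJ79}. Pendant paths are a standard way of
imposing deadlines~\cite{SCH81,Tale24}, and our three families of clauses play the
role of the three coordinates in the matching reduction of~\cite{SCH81}. The
tightness of the doubling bound is also what links broadcasting to binomial trees.
The simplification here is to put a clique on the literals and let that bound
limit how many of them can be informed in time.

Two preprints of October 2026 announce $2^{o(N)}$-time algorithms for
\textsc{$3$-SAT}~\cite{OpenAI26,Claude26}, which would make any statement of the
form ``unless the \ETH\ fails'' vacuous. We make no use of them. Their time bounds
have the form $2^{N^{1-o(1)}}$, so the first sentence of Theorem~\ref{thm:eth}
keeps its force. The MIT Hardness Group~\cite{MIT26} proposes the older
Satisfiability Hypothesis (\SH)~\cite{SH90} as a replacement. Under it,
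Theorem~\ref{thm:red} shows that the coefficient of $t$ in the bound $3^{2^t}$ is
optimal.

\begin{theorem}\label{thm:sh}
If \TB\ can be solved in time $2^{2^{(1-\varepsilon)t}}\cdot n^{\calO(1)}$ for
some $\varepsilon>0$, then the \SH\ fails.
\end{theorem}

In Tale's reduction $2^t$ is quadratic in the size of the formula, so it gives
this conclusion only for $\varepsilon>1/2$. The structural results
of~\cite{Tale24} come from a separate reduction, which we do not revisit.

Section~\ref{sec:prelims} fixes the terminology, Section~\ref{sec:lb} proves the
three theorems, and Section~\ref{sec:conclusion} closes with a remark and a
question.

\section{Preliminaries}\label{sec:prelims}

We write $[q]=\{1,\dots,q\}$.

\paragraph{Complexity Hypotheses.}
The \ETH~\cite{IP01} asserts that, for some $\delta>0$, \textsc{$3$-SAT} on $N$
variables cannot be solved in time $\calO(2^{\delta N})$. The
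\SH~\cite{SH90,MIT26} asserts that there is no $\delta>0$ for which
\textsc{CNF-SAT} can be solved in time $\calO(2^{|\phi|^{1-\delta}})$. Here
$|\phi|$ is the length of the input formula, which is at least its number of
literal occurrences.

\paragraph{Broadcasting in Graphs.}
At the start only $s$ is informed. In each round, every vertex informed before
that round may call one neighbor, which is then informed. We use one fact about
this process.

\begin{observation}\label{obs:doubling}
After $r$ rounds, at most $2^r$ vertices are informed. A clique of $2^r$ vertices
that contains $s$ can be informed in $r$ rounds.
\end{observation}

\begin{proof}
A round at most doubles the number of informed vertices. Inside the clique, exact
doubling is possible until the clique is exhausted.
\end{proof}

\section{Lower Bound Parameterized by the Number of Rounds}\label{sec:lb}

Let $\phi$ be as in Theorem~\ref{thm:red}, with $m\le L$ clauses. We first give
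every literal occurrence its own variable. Let $q=2^k$ be the power of two with
$L<q\le 2L$. Number the occurrences $1,\dots,L$, and label each $i\le L$ with the
variable of occurrence $i$. Label $L+1,\dots,q$ with one new dummy variable.
Choose a permutation $\sigma$ of $[q]$ whose cycles are the classes of indices
with the same label. The formula $\psi$ has variables $u_1,\dots,u_q$ and three
families of clauses:
\begin{itemize}
\item $A_i=(\neg u_i\lor u_{\sigma(i)})$, for $i\in[q]$;
\item $B_i=(\neg u_i\lor u_i)$, for $i\in[q]$;
\item $C_j$, for $j\in[m]$, obtained from the $j$th clause of $\phi$ by replacing
each occurrence $i$ in it by $u_i$ if it is positive and by $\neg u_i$ if it is
negative.
\end{itemize}
An assignment satisfies all the $A_i$ exactly when it is constant on every cycle
of $\sigma$, that is, when it comes from an assignment to the labels. It then
satisfies $C_j$ exactly when the latter satisfies the $j$th clause of $\phi$.
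Hence $\psi$ is satisfiable if and only if $\phi$ is. In that case we may take
$u_q$ to be true, because the dummy variable is unconstrained. By construction,
\begin{equation}\label{eq:once}
\text{each literal lies in exactly one $A_i$, exactly one $B_i$, and at most one
$C_j$.}\tag{$*$}
\end{equation}

\paragraph{Bird's Eye View of the Reduction.}
The intended protocol informs the $q$ true literals in $k$ rounds. These literals
then spend one round on each family of clauses. No protocol can do better by
informing extra literals early. At most $4q$ vertices are informed before the last
round, and pendant paths reserve $3q$ of these places for vertices that are not
literals. So at most $q$ literals are informed in time to call a clause.

\paragraph{Reduction.}
The graph $G$ is built in three steps; see Figure~\ref{fig:red}.
\begin{itemize}
\item Form a clique on the $2q$ literals $u_1,\neg u_1,\dots,u_q,\neg u_q$.
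\item For the clauses $A_i$, $B_i$, $C_j$, add \emph{clause vertices} $a_i$,
$b_i$, $c_j$, and join each to the literals of its clause.
\item For each $i\in[q]$, attach the pendant paths $a_i\,a_i'\,a_i''$ and
$b_i\,b_i'$, where the primed vertices are new.
\end{itemize}
Set $s=u_q$ and $t=k+3$. The graph is connected, since no clause is empty.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,fill=white,inner sep=1.8pt}]
\draw[rounded corners,fill=black!7] (-0.9,-0.3) rectangle (10.6,0.8);
\node at (8.8,0.25) {clique on the literals};
\node[v,label=above:{$u_{\sigma(i)}$}] (p) at (0,0) {};
\node[v,label=above:{$\neg u_i$}] (n) at (2,0) {};
\node[v,label=above:{$u_i$}] (u) at (4,0) {};
\node[v] (x) at (5.2,0) {};
\node[v] (y) at (6.4,0) {};
\node[v,label=left:{$a_i$}] (a) at (1,-1) {};
\node[v,label=left:{$a_i'$}] (a1) at (1,-1.7) {};
\node[v,label=left:{$a_i''$}] (a2) at (1,-2.4) {};
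\node[v,label=left:{$b_i$}] (b) at (3,-1) {};
\node[v,label=left:{$b_i'$}] (b1) at (3,-1.7) {};
\node[v,label=below:{$c_j$}] (c) at (5.2,-1) {};
\draw (p)--(a)--(n)--(b)--(u)--(c)--(x);
\draw (c)--(y);
\draw (a)--(a1)--(a2);
\draw (b)--(b1);
\end{tikzpicture}
\caption{One clause vertex of each family. Here $C_j$ contains $u_i$ and two other
literals.}\label{fig:red}
\end{figure}

\begin{lemma}\label{lem:forward}
If $\psi$ is satisfiable, then $b(G,s)\le t$.
\end{lemma}

\begin{proof}
Fix a satisfying assignment in which $s=u_q$ is true. Since $u_i$ and
$u_{\sigma(i)}$ have the same value, each $A_i$ has one true and one false
literal. The true literals form a clique of size $2^k$ containing $s$, so we
inform them in the first $k$ rounds (Observation~\ref{obs:doubling}). The
remaining calls are as follows, for all $i\in[q]$ and $j\in[m]$.
\begin{center}
\begin{tabular}{c|l|l}
Round & Calls by true literals & Other calls\\ \hline
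$k+1$ & the true literal of $A_i\to a_i$ & \\
$k+2$ & the true literal of $B_i\to b_i$ & $a_i\to a_i'$\\
$k+3$ & one true literal of $C_j\to c_j$ &
$a_i'\to a_i''$,\quad $b_i\to b_i'$,\quad $a_i\to$ the false literal of $A_i$
\end{tabular}
\end{center}
Every caller was informed in an earlier round. By~\eqref{eq:once}, no vertex makes
two calls in one round, and every false literal lies in some $A_i$ and so is
called. Thus all vertices are informed by round $k+3=t$.
\end{proof}

\begin{lemma}\label{lem:backward}
If $b(G,s)\le t$, then $\psi$ is satisfiable.
\end{lemma}

\begin{proof}
Fix a protocol with $t$ rounds, and call a vertex \emph{early} if it is informed
by the end of round $t-1$. Let $S$ be the set of early literals. The message can
enter a pendant path only through its clause vertex and must then travel along the
path. This has two consequences.

First, the $3q$ vertices $a_i,a_i',b_i$ are early, because each is informed before
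the end vertex $a_i''$ or $b_i'$ of its path. By Observation~\ref{obs:doubling},
at most $2^{t-1}=4q$ vertices are early. Hence $|S|\le q$.

Second, every clause vertex first receives the message from a literal of its
clause. That literal makes the call by round $t$, so it is early. Hence $S$ meets
every clause of $\psi$.

In particular, $S$ meets the $q$ disjoint pairs $B_i=\{\neg u_i,u_i\}$. As
$|S|\le q$, it contains exactly one literal of each pair. Making the literals of
$S$ true is therefore a well-defined assignment, and it satisfies every clause.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
The construction takes polynomial time, and
$|V(G)|=7q+m\le 8q=2^t\le 16L$. Lemmas~\ref{lem:forward} and~\ref{lem:backward}
give the equivalence, since $\phi$ and $\psi$ are equisatisfiable.
\end{proof}

In the two remaining proofs, formulas with no clause or with an empty clause are
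decided directly.

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
After deleting repeated clauses, a $3$-CNF formula on $N$ variables has
$L=\calO(N^3)$. Theorem~\ref{thm:red} turns it into an equivalent instance with
$n=\calO(N^3)$ and $t=\calO(\log N)$. The assumed algorithm decides this instance
in time $2^{2^{o(\log N)}}\cdot N^{\calO(1)}=2^{N^{o(1)}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sh}]
We may assume $\varepsilon<1$. By Theorem~\ref{thm:red}, the assumed algorithm
decides any CNF formula $\phi$ in time
$2^{(16|\phi|)^{1-\varepsilon}}\cdot|\phi|^{\calO(1)}
=\calO(2^{|\phi|^{1-\varepsilon/2}})$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The double exponential lower bound for \TB\ follows from one application of the
doubling bound. The same construction recovers the hardness of the case $n=2^t$,
known from~\cite{PY82}. Add $q-m$ clause vertices adjacent to all literals, which
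raises the number of vertices to exactly $2^t$. The $q-m$ true literals that are
idle in the last round can call them, and the proof of Lemma~\ref{lem:backward} is
unchanged.

Theorem~\ref{thm:sh} leaves room for an algorithm with running time
$2^{o(2^t)}\cdot n^{\calO(1)}$. In view of~\cite{OpenAI26,Claude26}, it is natural
to ask whether one exists.

\end{document}
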